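\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}_0}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title[A short proof of resolvent bounds for quadratic operators]{A short proof of resolvent bounds for partially elliptic quadratic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Viola's resolvent bounds for semiclassical quadratic operators whose symbols have nonnegative real part and trivial singular space. The proof uses Hermite functions and matrix exponentials, and it needs neither an FBI transform nor a subelliptic estimate. It also improves the result: exponential growth in $h^{-1-2k_0}$ becomes exponential growth in $h^{-1}$, as in the elliptic case.
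\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}

The resolvent of a non-normal operator can be very large far from the spectrum. For elliptic quadratic operators with semiclassical parameter $h$, Hitrik, Sj\"ostrand, and Viola \cite{HSV} proved upper bounds which are exponential in $h^{-1}$. Viola \cite[Theorem 1.1]{Vi} extended these bounds to a partially elliptic class containing the quadratic Kramers-Fokker-Planck operators. There $h^{-1}$ is replaced by $h^{-1-2k_0}$, where the integer $k_0$ measures the failure of ellipticity. Our purpose is to give a simpler proof of that theorem, one which also removes the dependence on $k_0$.

The proof in \cite{Vi} passes by an FBI transform to a normal form on a weighted space of entire functions. It then combines estimates from \cite{HSV}, a localization lemma for Taylor remainders, and the subelliptic estimate of Pravda-Starov \cite{PS}. A shorter proof of the subelliptic estimate, using Fourier integral operators in the complex domain, was later found in \cite{HPSV}, and the normal form remains the usual tool in the subject \cite{AV}, \cite{Ma}. We know of no other proof of the theorem.

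We work directly in $L^2(\R^n)$. If $Q$ is the operator with $h=1$ and $u$ is a finite sum of its generalized eigenfunctions, then
\begin{equation}\label{eSplit}
	u=\int_0^T e^{-t(Q-z)}f\,dt+e^{-T(Q-z)}u,\qquad f=(Q-z)u.
\end{equation}
The integral is controlled because $e^{-tQ}$ is a contraction. In the last term we expand in generalized eigenfunctions. Isolating those of degree $m$ costs a factor $C^{2m}$, while the evolution gains $e^{-cTm}$. One fixed time $T$ therefore makes the expansion a convergent geometric series, and this proves the theorem.

The ingredients are not new. The Lagrangian planes and Gaussian eigenfunctions go back to Sj\"ostrand \cite{Sj}, and we handle them with ladder operators as in \cite{Ha}, \cite{LST}. The treatment of Jordan blocks follows \cite[Section 4]{HSV}. Exponential bounds on spectral projections appear in \cite{DK}, \cite{Vi}, and the resulting convergence of the eigenfunction expansion for large times is noted in \cite{DK} and \cite[Section 1.3]{AV}. The closest precedent for our use of (\ref{eSplit}) is due to Wang \cite{Wa1}, \cite[Lemma 2.3]{Wa2}, who separates short and long times in this way for the fibers of the free Kramers-Fokker-Planck operator, near finitely many eigenvalues. What we add is the observation that this splitting, followed as $\re z\to\infty$, replaces the whole high-energy analysis of \cite{HSV} and \cite{Vi}.

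\subsection{Background on quadratic operators}

Let $q$ be a complex-valued quadratic form on $\R^{2n}$, extended holomorphically to $\C^{2n}$. The symplectic form and the Hamilton map of $q$ are
\[
	\sigma((x,\xi),(y,\eta))=\xi\cdot y-\eta\cdot x,\qquad F(x,\xi)=\tfrac12\left(\partial_\xi q(x,\xi),-\partial_xq(x,\xi)\right).
\]
The polarization of $q$ is then $q(X,Y)=\sigma(X,FY)=-\sigma(FX,Y)$. Dot products are bilinear, and Hilbert space inner products $\langle\cdot,\cdot\rangle$ are linear in the first entry. Unmarked norms $\|\cdot\|$ refer to $L^2(\R^n)$.

We assume throughout that
\begin{equation}\label{eHyp}
	\re q\geq0\ \text{ on }\R^{2n},\qquad \bigcap_{k=0}^\infty\ker\left((\re F)(\im F)^k\right)=\{0\}.
\end{equation}
The intersection is the singular space of \cite{HPS}. Since the matrices are real, it does not matter whether the kernels are taken in $\R^{2n}$ or in $\C^{2n}$. The integer $k_0$ is the least one for which the intersection over $k\leq k_0$ is already trivial.

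The Weyl quantization $q^w(x,hD_x)$ is obtained by substituting $hD_x=-ih\partial_x$ for $\xi$ and symmetrizing products. It is closed on its maximal domain in $L^2(\R^n)$. A dilation makes it unitarily equivalent to $hQ$, where $Q=q^w(x,D_x)$.

Counting multiplicity, $F$ has $n$ eigenvalues $\lambda_1,\dots,\lambda_n$ in the upper half-plane, and
\begin{equation}\label{eSpec}
	\Spec Q=\Gamma:=\{\mu_\alpha:\alpha\in\N^n\},\qquad \mu_\alpha=\frac1i\sum_{j=1}^n(2\alpha_j+1)\lambda_j.
\end{equation}
These facts are known from \cite{Sj} and \cite{HPS}. We do not assume them, since they come out of the proof.

\subsection{Statement of results}

\begin{theorem}\label{tMain}
Let $q$ satisfy (\ref{eHyp}). There is a constant $A>0$, depending only on $q$, with the following property. For $h>0$ and $z\notin\Spec q^w(x,hD_x)$, put
\[
	d=\dist(z,\Spec q^w(x,hD_x)),\qquad r=h+\max(\re z,0).
\]
Then
\begin{equation}\label{eMainGeneral}
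	\|(q^w(x,hD_x)-z)^{-1}\|\leq\left(\frac1h+\frac1d\right)\left(2+\frac rd\right)^{Ar/h}.
\end{equation}
If $F$ is diagonalizable, then also
\begin{equation}\label{eMainDiag}
	\|(q^w(x,hD_x)-z)^{-1}\|\leq\left(\frac1h+\frac1d\right)e^{Ar/h}.
\end{equation}
\end{theorem}

If $h\leq1/2$ and $\re z\leq C_2$, then $r\leq1+C_2$. Taking logarithms in the two estimates therefore gives the following.

\begin{corollary}\label{cMain}
Let $q$ satisfy (\ref{eHyp}), and fix $C_1,C_2,L>0$ and $\kappa\geq1$. There is a constant $A'>0$ such that the following hold whenever $0<h\leq1/2$ and $\re z\leq C_2$.
\begin{enumerate}
	\item If $F$ is diagonalizable and $d\geq C_1^{-1}\exp(-Lh^{-\kappa})$, then
	\[
		\|(q^w(x,hD_x)-z)^{-1}\|\leq\exp(A'h^{-\kappa}).
	\]
	\item For arbitrary $F$, if $d\geq h^L/C_1$, then
	\[
		\|(q^w(x,hD_x)-z)^{-1}\|\leq\exp\left(A'h^{-1}\log\frac1h\right).
	\]
\end{enumerate}
\end{corollary}

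This contains \cite[Theorem 1.1]{Vi} in full. That theorem assumes that $|z|\leq C_2$ and that $h$ is small. It asserts (1) with $\kappa=1+2k_0$, and (2) with $h^{-1-2k_0}$ in place of $h^{-1}$. The orders $h^{-1}$ and $h^{-1}\log(1/h)$ cannot be lowered in general, since elliptic operators already attain them \cite[Sections 1 and 4]{HSV}.

\subsection{Plan of the paper}

Section \ref{sBases} constructs the generalized eigenfunctions and a dual family, and bounds their norms. Section \ref{sResolvent} proves Theorem \ref{tMain}. Section \ref{sProj}, which is not needed for that proof, briefly treats the results of \cite{Vi} on spectral projections.

\section{Dual families of generalized eigenfunctions}\label{sBases}

We first show that $F$ determines two Gaussians. Applying ladder operators to them produces two biorthogonal families, which we estimate by comparison with Hermite functions.

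\subsection{Sign definiteness of the stable planes}

Let $\Lambda^\pm$ be the sum of the generalized eigenspaces of $F$ for eigenvalues with $\pm\im\lambda>0$. The next lemma is essentially \cite[Proposition 2.1]{Vi}. We replace the deformation argument used there by a Lyapunov argument, based on a monotonicity familiar from \cite{Ho}.

\begin{lemma}\label{lPlanes}
We have $\C^{2n}=\Lambda^+\oplus\Lambda^-$, and $\sigma$ vanishes on each summand. Moreover, $\Lambda^\pm=\{(y,A_\pm y):y\in\C^n\}$ for symmetric matrices $A_\pm$ with $\pm\im A_\pm>0$.
\end{lemma}

\begin{proof}
For $X_0\neq0$, let $X=X(t)=e^{2itF}X_0$, and consider the real function $s(t)=-i\sigma(X,\overline X)$. We have
\[
	s'(t)=-4\sigma(X,(\re F)\overline X)=-4\re q(\re X)-4\re q(\im X)\leq0.
\]
The gradient of $\re q\geq0$ vanishes at its real zeros, so $s'(t)=0$ forces $(\re F)X=0$. If this held on an interval, then $X'=-2(\im F)X$ there. Repeated differentiation would give $(\re F)(\im F)^kX=0$ for all $k$, contrary to (\ref{eHyp}). Thus $s$ is strictly decreasing.

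An eigenvector with a real eigenvalue would make $s$ constant, so $\C^{2n}=\Lambda^+\oplus\Lambda^-$. On $\Lambda^\pm$ the flow tends to zero as $t\to\pm\infty$. Since the flow preserves $\sigma$, this form vanishes on $\Lambda^\pm$, and so both spaces have dimension $n$. Since $s$ is strictly decreasing, we also have $\pm s(0)>0$ for $X_0\in\Lambda^\pm\setminus\{0\}$.

Finally, $s(0)=2\im(\eta\cdot\bar y)$ for $X_0=(y,\eta)$. Hence $\Lambda^\pm$ meets $\{y=0\}$ only at the origin, and it is the graph of a matrix $A_\pm$. The vanishing of $\sigma$ makes $A_\pm$ symmetric, and then $s(0)=2(\im A_\pm)y\cdot\bar y$ gives the sign.
\end{proof}

It follows that $\sigma$ puts $\Lambda^+$ and $\Lambda^-$ in duality. As $F$ is antisymmetric for $\sigma$, its eigenvalues on $\Lambda^-$ are $-\lambda_1,\dots,-\lambda_n$. We set
\begin{equation}\label{eGap}
	c=\min_j\im\lambda_j>0,\qquad\text{so that}\qquad\re\mu_\alpha\geq2c|\alpha|.
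\end{equation}
Reordering the $\lambda_j$ and rescaling a Jordan basis, we find a basis $Y_1,\dots,Y_n$ of $\Lambda^-$ with
\begin{equation}\label{eJordan}
	2iFY_j=\frac{2\lambda_j}{i}Y_j+\gamma_jY_{j+1},\qquad\gamma_j\in\{0,c\}.
\end{equation}
Here $\gamma_j=0$ unless $j<n$ and $\lambda_j=\lambda_{j+1}$, and every $\gamma_j$ vanishes if $F$ is diagonalizable. Let $X_1,\dots,X_n$ be the basis of $\Lambda^+$ for which $-i\sigma(X_j,Y_k)=\delta_{jk}$.

\subsection{Ladder operators}

For $X=(y,\eta)\in\C^{2n}$, let $\ell_X=y\cdot D_x-\eta\cdot x$, the quantization of $\sigma(\cdot,X)$. On Schwartz functions,
\begin{equation}\label{eComm}
	\ell_X^*=\ell_{\overline X},\qquad[\ell_X,\ell_Y]=-i\sigma(X,Y),\qquad[Q,\ell_X]=\ell_{2iFX}.
\end{equation}
The last identity follows from $[Q,x_j]=-i(\partial_{\xi_j}q)^w$ and $[Q,D_{x_j}]=i(\partial_{x_j}q)^w$.

Put $a_j=\ell_{X_j}$ and $b_j=\ell_{Y_j}$, so that
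\[
	[a_j,a_k]=[b_j,b_k]=0,\qquad[a_j,b_k]=\delta_{jk}.
\]
By Lemma \ref{lPlanes}, the Gaussians
\[
	g(x)=e^{iA_+x\cdot x/2},\qquad g^\dagger(x)=c_0\,e^{i\overline{A_-}x\cdot x/2}
\]
are Schwartz functions with $a_jg=0$ and $b_j^*g^\dagger=0$. The integral of $e^{i(A_+-A_-)x\cdot x/2}$ is $(2\pi)^{n/2}\det(-i(A_+-A_-))^{-1/2}\neq0$, so we may choose $c_0$ to make $\langle g,g^\dagger\rangle=1$. For $\alpha\in\N^n$ with $|\alpha|=m$, define
\[
	\psi_\alpha=\frac{1}{\sqrt{m!}}\,b^\alpha g,\qquad\psi^\dagger_\alpha=\frac{\sqrt{m!}}{\alpha!}\,(a^*)^\alpha g^\dagger.
\]
Let $E_m$ be the span of the $\psi_\alpha$ with $|\alpha|=m$, and let $E$ be the space of finite linear combinations of all the $\psi_\alpha$.

\begin{proposition}\label{pBases}
We have $\langle\psi_\alpha,\psi_\beta^\dagger\rangle=\delta_{\alpha\beta}$, and $E$ is dense in $L^2(\R^n)$. With $e_j$ the standard basis vectors,
\begin{equation}\label{eAction}
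	Q\psi_\alpha=\mu_\alpha\psi_\alpha+\sum_{j<n,\ \alpha_j>0}\gamma_j\alpha_j\,\psi_{\alpha-e_j+e_{j+1}}.
\end{equation}
\end{proposition}

\begin{proof}
For any polynomial $p$, the relations above give
\[
	a_j\,p(b)g=(\partial_jp)(b)g,\qquad\langle p(b)g,g^\dagger\rangle=p(0).
\]
This proves biorthogonality. It also shows that $E$ is invariant under the $a_j$ as well as the $b_j$, hence under every $\ell_X$. Thus $E$ contains every $x^\alpha g$. If $u\perp E$, the Fourier transform of $\bar ug$ is entire and vanishes to infinite order at the origin, so $u=0$.

Checking on the symbols $x_jx_k$, $x_j\xi_k$, and $\xi_j\xi_k$, we find
\[
	Qg=\left(q(x,A_+x)-i\operatorname{div}_x\left[\tfrac12(\partial_\xi q)(x,A_+x)\right]\right)g.
\]
The first term vanishes, since $q(X)=\sigma(X,FX)=0$ on $\Lambda^+$. The linear map in square brackets is $F|_{\Lambda^+}$ written in the coordinate $x$, so its divergence is $\sum\lambda_j$. Hence $Qg=\mu_0g$. By (\ref{eJordan}) and (\ref{eComm}),
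\[
	[Q,b_j]=\frac{2\lambda_j}{i}b_j+\gamma_jb_{j+1},
\]
and commuting $Q$ through $b^\alpha$ gives (\ref{eAction}).
\end{proof}

\subsection{An exponential bound on the components}

For $u\in E$, let $u_m$ be its component in $E_m$, and let
\[
	|u|_1=\sum_\alpha|\langle u,\psi_\alpha^\dagger\rangle|
\]
be the $\ell^1$ norm of its coefficients in the basis $\{\psi_\alpha\}$.

\begin{lemma}\label{lNorms}
There is a constant $C\geq1$ such that, for all $u\in E$ and $m\in\N$,
\[
	\|u_m\|\leq C^{m+1}|u_m|_1,\qquad|u_m|_1\leq C^{m+1}\|u\|.
\]
\end{lemma}

\begin{proof}
We claim that, for some $C_0\geq1$ and all $\alpha$, with $m=|\alpha|$,
\[
	\|b^\alpha g\|\leq C_0^{m+1}\sqrt{m!},\qquad\|(a^*)^\alpha g^\dagger\|\leq C_0^{m+1}\sqrt{m!}.
\]
Multiplication by $e^{-i(\re A_+)x\cdot x/2}$ and normalized real linear changes of variables are unitary, and conjugation by them preserves the family $\{\ell_X\}$. For the first bound we may therefore suppose that $g$ is a multiple of $e^{-|x|^2/2}$. Each $b_j$ is a fixed linear combination of the operators $x_l\pm\partial_{x_l}$. These map the span of the Hermite functions of degree at most $k-1$ into the span of those of degree at most $k$, with norm at most $\sqrt{2k}$. Multiplying over $k=1,\dots,m$ gives the first bound. The second is proved in the same way, with $\overline{A_-}$ in place of $A_+$.

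Consequently $\|\psi_\alpha\|\leq C_0^{m+1}$, and
\[
	\sum_{|\alpha|=m}\|\psi_\alpha^\dagger\|\leq C_0^{m+1}\sum_{|\alpha|=m}\frac{m!}{\alpha!}=C_0^{m+1}n^m.
\]
The lemma follows with $C=nC_0$.
\end{proof}

\section{Resolvent bounds}\label{sResolvent}

We estimate $Q-z$ on each $E_m$, combine the estimates through (\ref{eSplit}), and pass to the closure. In this section $h=1$ and $z\notin\Gamma$. We write $r=1+\max(\re z,0)$ and $d=\dist(z,\Gamma)$, which is positive by (\ref{eGap}).

\subsection{Finite-dimensional analysis}

By (\ref{eAction}), each $E_m$ is invariant under $Q$. We may therefore define $e^{-tQ}$ on $E$ by matrix exponentials. Set
\[
	K=\begin{cases}1+1/d&\text{if $F$ is diagonalizable},\\(1+1/d)(1+r/d)^{nr/c}&\text{otherwise}.\end{cases}
\]

\begin{lemma}\label{lFinite}
For all $m\in\N$, $v\in E_m$, and $t\geq0$,
\[
	|e^{-t(Q-z)}v|_1\leq e^{t(r-cm)}|v|_1,\qquad|v|_1\leq K|(Q-z)v|_1.
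\]
In particular, $Q-z$ maps $E$ onto $E$.
\end{lemma}

\begin{proof}
Operator norms in this proof are those of $(E_m,|\cdot|_1)$. Write $Q-z=\mathcal D+\mathcal N$, where $\mathcal D\psi_\alpha=(\mu_\alpha-z)\psi_\alpha$ and $\mathcal N\psi_\alpha$ is the sum in (\ref{eAction}). The norm of $\mathcal N$ is at most $cm$. It commutes with $\mathcal D$, because $\gamma_j\neq0$ implies $\lambda_j=\lambda_{j+1}$. It raises $\sum j\alpha_j\in[0,nm]$ by one, so $\mathcal N^{nm+1}=0$.

By (\ref{eGap}), the diagonal entries of $\mathcal D$ have real part at least $2cm-r+1$. The norm of $e^{-t\mathcal D}e^{-t\mathcal N}$ is thus at most $e^{t(r-2cm)}e^{tcm}$, which is the first estimate.

If $F$ is diagonalizable, then $\mathcal N=0$ and the second estimate is immediate. Otherwise, when $cm\geq r$, we have
\[
	|(\mathcal D+\mathcal N)v|_1\geq(2cm-r+1-cm)|v|_1\geq|v|_1.
\]
When $cm<r$, the inverse $\sum_{k=0}^{nm}(-\mathcal N)^k\mathcal D^{-k-1}$ has norm at most
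\[
	\frac1d\sum_{k=0}^{nm}\left(\frac rd\right)^k\leq\frac1d\left(1+\frac rd\right)^{nm}\leq K.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{tMain}}

Since $\re q$ is a sum of squares of real linear forms, $(\re q)^w$ is a sum of squares of symmetric operators. Also $(\im q)^w$ is symmetric, so $\re\langle Qv,v\rangle\geq0$ for $v\in E$. Differentiating $\|e^{-tQ}v\|^2$ gives
\[
	\|e^{-tQ}v\|\leq\|v\|,\qquad v\in E,\quad t\geq0.
\]

With $C$ from Lemma \ref{lNorms}, fix $T>0$ by $C^2e^{-cT}=1/2$. Let $u\in E$ and $f=(Q-z)u$. The identity (\ref{eSplit}) is the fundamental theorem of calculus for $t\mapsto e^{-t(Q-z)}u$. By the contraction property, the integral in it has norm at most $Te^{Tr}\|f\|$. For the other term, Lemmas \ref{lNorms} and \ref{lFinite} give
\begin{align*}
	\|e^{-T(Q-z)}u\|&\leq\sum_mC^{m+1}e^{T(r-cm)}K|f_m|_1\\
	&\leq C^2Ke^{Tr}\|f\|\sum_{m=0}^\infty(C^2e^{-cT})^m=2C^2Ke^{Tr}\|f\|.
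\end{align*}
Since $K\geq1$, we conclude that
\begin{equation}\label{eApriori}
	\|u\|\leq M\|(Q-z)u\|\quad\text{for all }u\in E,\qquad M=(T+2C^2)e^{Tr}K.
\end{equation}

Now let $f\in L^2(\R^n)$. Since $(Q-z)E=E$ is dense, there are $u^{(k)}\in E$ with $(Q-z)u^{(k)}\to f$. By (\ref{eApriori}) they converge to some $u$ with $\|u\|\leq M\|f\|$. As $Q$ is closed, $(Q-z)u=f$.

To see that this solution is unique, note that $\bar q$ also satisfies (\ref{eHyp}). Its Hamilton map has the eigenvalues $-\overline{\lambda_j}$ in the upper half-plane, so its lattice is $\overline\Gamma$. By Proposition \ref{pBases} and Lemma \ref{lFinite} applied to $\bar q$, the image of the Schwartz space under $\bar q^w(x,D_x)-\bar z$ is dense. Any element of $\ker(Q-z)$ is orthogonal to this image, and so vanishes.

Thus $\|(Q-z)^{-1}\|\leq M$ for all $z\notin\Gamma$. Each $\mu_\alpha$ is an eigenvalue of the triangular matrix (\ref{eAction}) on $E_{|\alpha|}$, so (\ref{eSpec}) holds. Since $r\geq1$, we have $(T+2C^2)e^{Tr}\leq2^{A_0r}$ for some $A_0$ depending only on $q$. This proves (\ref{eMainGeneral}) and (\ref{eMainDiag}) for $h=1$, with $A=A_0+n/c$. The general case follows from
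\[
	\|(q^w(x,hD_x)-z)^{-1}\|=h^{-1}\|(Q-z/h)^{-1}\|,
\]
because replacing $(h,z)$ by $(1,z/h)$ divides both $r$ and $d$ by $h$.\qed

\begin{remark}
The argument explains why $k_0$ disappears. For $h=1$, the proof in \cite{Vi} seeks a polynomial bound for the resolvent on functions of high degree. The subelliptic estimate supplies one only from degree about $|z|^{1+2k_0}$ onward, and separating the lower degrees costs the exponential of that number. We accept the factor $e^{Tr}$ in all degrees. The trivial singular space is then needed only qualitatively, in Lemma \ref{lPlanes}.
\end{remark}

\section{Complements on spectral projections}\label{sProj}

The other three theorems in the introduction of \cite{Vi} concern spectral projections. Two of them can be read off from Section \ref{sBases}, and the third has a short independent proof. By scaling we keep $h=1$.

\subsection{Characterization and orthogonality}

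The following combines \cite[Theorem 1.2]{Vi}, stated on $L^2(\R^n)$ instead of in the normal form, with \cite[Theorem 1.4]{Vi}.

\begin{proposition}
The Riesz projection of $Q$ at $\mu\in\Gamma$ is
\[
	\Pi_\mu u=\sum_{\alpha\,:\,\mu_\alpha=\mu}\langle u,\psi_\alpha^\dagger\rangle\psi_\alpha.
\]
Moreover, the following are equivalent: $\Pi_{\mu_0}$ is orthogonal; $\ker(Q-\mu_0)=\ker(Q^*-\overline{\mu_0})$; and $\Lambda^+=\overline{\Lambda^-}$.
\end{proposition}

\begin{proof}
By the first paragraph of the proof of Lemma \ref{lFinite}, $\psi_\alpha$ is a generalized eigenfunction for $\mu_\alpha$. The two sides of the formula are therefore bounded operators which agree on the dense space $E$. In particular, $\Pi_{\mu_0}=\langle\cdot,g^\dagger\rangle g$, since $\re\mu_\alpha>\re\mu_0$ for $\alpha\neq0$. Its adjoint is the Riesz projection of $Q^*$ at $\overline{\mu_0}$, so the two kernels are $\C g$ and $\C g^\dagger$. Each of the three conditions thus says that $A_+=\overline{A_-}$.
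\end{proof}

\subsection{Projections onto monomials}

Let $\Phi$ be a positive definite real quadratic form on $\C^n$, and let $H_\Phi$ be the space of entire functions in $L^2(\C^n,e^{-2\Phi})$, with norm $\|\cdot\|_\Phi$. Write $\Phi=\Phi_0+\re P$, where $\Phi_0(x)=\frac12(\Phi(x)+\Phi(ix))$ is Hermitian and $P$ is a holomorphic quadratic form. Multiplication by $e^{-P}$ and a linear change of variables identify $H_\Phi$ with the classical Fock space \cite[Section 1.6]{Fo}. Hence the functions $pe^P$, with $p$ a polynomial, are dense in $H_\Phi$. For the same reason, the reproducing kernel at $w$ has squared norm $\nu_\Phi e^{2\Phi(w)}$, where $\nu_\Phi=(2/\pi)^n\det\Phi''_{\bar xx}$.

We obtain \cite[Theorem 1.3]{Vi} from the classical principle that the Fourier-Laplace transform exchanges a convex weight with its Legendre transform. Put
\[
	\Phi^\dagger(w)=\sup_{x\in\C^n}\left(\tfrac12\re(x\cdot\bar w)-\Phi(x)\right),\qquad C_\Phi=\nu_{\Phi^\dagger}^{1/2}\,\|1\|_\Phi^{-1}.
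\]

\begin{proposition}
On $H_\Phi$, the projection $u\mapsto(\alpha!)^{-1}\partial^\alpha u(0)x^\alpha$ has norm
\[
	\frac{C_\Phi}{\alpha!\,2^{|\alpha|}}\|x^\alpha\|_\Phi\|x^\alpha\|_{\Phi^\dagger}.
\]
\end{proposition}

\begin{proof}
We first check that the functions $f_w(x)=e^{x\cdot\bar w/2}$ have dense span. If $u$ is orthogonal to them, differentiation shows that $u$ is orthogonal to all polynomials. For a polynomial $p$, the function $s\mapsto\langle pe^{sP},u\rangle$ is holomorphic near $[0,1]$, because $\Phi-s\re P=(1-s)\Phi+s\Phi_0$ is positive definite on that segment. It vanishes to infinite order at $s=0$, hence also at $s=1$. Thus $u=0$.

Completing the square gives $\|f_w\|_\Phi=\|1\|_\Phi e^{\Phi^\dagger(w)}$. If $k_w$ is the reproducing kernel of $H_{\Phi^\dagger}$, the identity $C_\Phi^2\langle f_w,f_v\rangle=\langle k_w,k_v\rangle$ therefore holds for $v=w$. Both sides are holomorphic in $(v,\bar w)$, so it holds everywhere. Hence $C_\Phi f_w\mapsto k_w$ extends to a unitary map $U:H_\Phi\to H_{\Phi^\dagger}$, and $Uu(w)=\langle Uu,k_w\rangle=C_\Phi\langle u,f_w\rangle$.

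Write the projection as $\langle\cdot,\phi_\alpha\rangle x^\alpha$, so that its norm is $\|x^\alpha\|_\Phi\|\phi_\alpha\|_\Phi$. The Taylor expansion of $f_w$ gives $U\phi_\alpha(w)=C_\Phi w^\alpha/(\alpha!\,2^{|\alpha|})$, and the formula follows.
\end{proof}

\begin{remark}
In the notation of \cite{Vi}, $4\Phi(x)=|Gx|^2-\re(Gx\cdot C_+Gx)$, with $G$ invertible and $C_+$ symmetric of norm less than one. Put $R=(1-C_+^*C_+)^{-1}$ and $v=(G^*)^{-1}w$. The supremum defining $\Phi^\dagger$ is attained at $Gx=R(v+C_+^*\bar v)$, which gives $4\Phi^\dagger(w)=Rv\cdot\bar v+\re(v\cdot C_+Rv)$. Then
\[
	\nu_{\Phi^\dagger}=(2\pi)^{-n}|\det G|^{-2}\det R,\qquad\|1\|_\Phi^2=(2\pi)^n|\det G|^{-2}(\det R)^{1/2},
\]
so $C_\Phi=(2\pi)^{-n}(\det R)^{1/4}$. The weight and the constant agree with those in \cite{Vi}.
\end{remark}

\end{document}
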